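\documentclass[aip,cha,reprint,amsmath,amsfonts]{revtex4-1}

\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Loop-space topology and the existence of barriers to front
  propagation in time-periodic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Burning invariant manifolds (BIMs) are one-way barriers to reaction
  fronts in fluid flows.  The topological count of the fixed points
  that anchor them has been limited to steady flows.  We extend it to
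  time-periodic flows in any dimension, with no smallness assumption
  on the driving or the burning speed.  For almost every burning
  speed, the signed number of contracting burning fixed points is
  determined by the advective periodic orbits and by the Euler
  characteristic of a space of closed paths.  We then give a necessary
  and sufficient condition for a BIM to be a barrier near its periodic
  orbit, and an incompressible flow in which the condition fails.  For
  planar flows we obtain explicit existence criteria, including a
  threshold on the burning speed with an optimal constant.
\end{abstract}

\maketitle

\begin{quotation}
  A reaction front can stand still in a steady flow only where the
  current is strong enough to hold it back.  The shape of the region
  in which the fluid is slower than the front therefore controls how
  many barriers the flow contains.  When the flow oscillates, no
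  region of the fluid has this role.  We show that it passes to the
  set of round trips that a swimmer, no faster than the front, can
  complete in one driving period.  The topology of this set counts the
  periodic front elements from which barriers grow.  Oscillation also
  allows a failure that cannot occur at a steady anchor point: a curve
  with all the stability properties of a barrier may fold over once
  every cycle and let the reaction through.
\end{quotation}

\section{Introduction}

Reaction fronts in laboratory vortex flows stall along curves that
block propagation in one direction
only~\cite{Mahoney12,Bargteil12}.  Mitchell and
Mahoney~\cite{Mitchell12} developed the theory of these curves by
following a single front element, which moves at the burning speed
$v_0$ relative to the fluid velocity $\bu$.  The barriers, called
burning invariant manifolds (BIMs), are the unstable manifolds of
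those fixed points of this motion that have two stable directions and
one unstable direction (type SSU).  For steady planar flows they
located these \emph{burning fixed points} on the boundary of the slow
region $|\bu|\le v_0$, classified their stability, and counted them.
If the flow is incompressible and the slow region is a disc containing
$N_e$ elliptic and $N_h$ hyperbolic stagnation points, then
\begin{equation}
N_{SSU}-N_{SSS}=1-N_e+N_h .
\label{eq:MM}
\end{equation}

The theory has since been extended to turnstiles~\cite{Mahoney13} and
mode-locking~\cite{Locke18} in periodic flows, frozen
fronts~\cite{Mahoney15a}, finite-time barriers~\cite{Mahoney15b},
steady three-dimensional flows~\cite{Doan18}, and self-propelled
particles~\cite{Berman21}.  The same equations govern the boundaries
of invariant sets under bounded noise.  In that setting their contact
geometry, the persistence and bifurcation of smooth boundaries, and
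the nonautonomous case have been
studied~\cite{Kourliouros23,Lamb25,Kourliouros26}.  For nonlinear
time-periodic flows, however, burning fixed points are generally found
numerically or by perturbation.  We know of no counterpart to
Eq.~(\ref{eq:MM}) for such flows, and of no exact test for whether an
SSU point supports a barrier.  This paper supplies both.

The first difficulty is that the slow region loses its meaning.  Seen
from a frame that is shaken rapidly in a circle, a bounded steady flow
has $|\bu|>v_0$ everywhere and at all times, yet it has the same BIMs.
What survives the change of frame is the set of closed paths $\gamma$,
of the driving period, that satisfy $|\dot\gamma-\bu|\le v_0$.  Let
$Z$ be a compact isolated piece of this set and $\chi(Z)$ its Euler
characteristic.  Our main result (Theorem~\ref{t:index}) is that in
$d$ dimensions, for almost every $v_0$,
\begin{equation}
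J_c(Z)=I(Z)-(-1)^d\chi(Z).
\label{eq:main}
\end{equation}
Here $I$ is the total index of the advective periodic orbits in $Z$,
and $J_c$ is that of the burning fixed points toward which neighboring
fronts contract.  Equation~(\ref{eq:MM}) is the steady planar case
with $\chi=1$.

The second difficulty is that stability no longer implies the barrier
property.  We prove that a BIM either bounds fronts near its orbit or
is completely permeable there, and that the linearized dynamics
decides which (Theorem~\ref{t:barrier}).  In the plane, an explicit
bound on the period ensures that the BIMs forced by
Eq.~(\ref{eq:main}) are true barriers (Theorem~\ref{t:planar}).

Several classical ideas enter.  Equation~(\ref{eq:MM}) is an instance
of Morse's formula for vector fields on manifolds with
boundary~\cite{Morse29}, and Eq.~(\ref{eq:main}) is a loop-space
analogue.  Its proof uses the broken-path method of Morse
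theory~\cite{Milnor63} and the discrete Hill
formula~\cite{MacKay83,Bolotin10}.  The fixed points that we must
exclude are those excluded in the Floer theory of contact
Hamiltonians~\cite{Uljarevic14}, although no Floer theory is used
here.  The barrier criterion adapts the conjugate point argument of
optimal control~\cite{Agrachev04} to an infinite time interval.

Section~\ref{sec:concepts} introduces the front-element dynamics and
the space of slow loops.  Section~\ref{sec:BFP} treats the stability
of burning fixed points (Sec.~\ref{sec:stability}), the exceptional
burning speeds (Sec.~\ref{sec:critical}), the index formula
(Sec.~\ref{sec:index}), and the existence criteria that follow from it
(Sec.~\ref{sec:existence}).  Section~\ref{sec:BIM} determines which
BIMs are barriers and gives an example of one that is not.
Section~\ref{sec:conclusion} states the limits of these results.
The longer technical derivations are in the Appendix.

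\section{Front propagation in a periodically driven medium:
  fundamental concepts}
\label{sec:concepts}

We assume a sharp front, a constant burning speed $v_0>0$, and a
prescribed smooth velocity $\bu(\br,t)$ of period $T$ in time.
Incompressibility is not required.  The fluid occupies
$M=\R^d/\Gamma$, where $d\ge2$ and $\Gamma$ is a discrete, possibly
trivial, group of translations.  Orbits that drift through a spatially
periodic flow are thus included, and subharmonic orbits are included
by replacing $T$ with a multiple.  We write
$(D\bu)_{ij}=\partial u_i/\partial r_j$ and take $D\bu$ and $D^2\bu$
to be bounded.  This costs nothing, since our arguments take place in
bounded sets.

\subsection{Front elements and swimmers}

A front element with position $\br$ and unit normal $\bn$
obeys~\cite{Mitchell12,Doan18}
\begin{equation}
\dot\br=\bu+v_0\bn,\qquad
\dot\bn=-(\mathsf 1-\bn\bn^T)D\bu^T\bn .
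\label{eq:ode}
\end{equation}
Let $\Phi$ be the time-$T$ map of Eq.~(\ref{eq:ode}) on
$M\times S^{d-1}$.  Its fixed points are the burning fixed points.
Let $F$ be the time-$T$ map of the advective equation $\dot\br=\bu$.

A Lipschitz path is \emph{admissible} if $|\dot\br-\bu|\le v_0$ almost
everywhere.  By Huygens' principle, the burned region at time $t$
consists of the endpoints of the admissible paths that start in the
initial burned region.

\subsection{The dilation factor}

We may write $\bn=\bp/|\bp|$, where
\begin{equation}
\dot\bp=-D\bu^T\bp .
\label{eq:adjoint}
\end{equation}
For any variation of a trajectory, allowing $v_0$ to vary as well,
Eqs.~(\ref{eq:ode}) and (\ref{eq:adjoint}) and
$\bn\cdot\delta\bn=0$ give
\begin{equation}
\frac{d}{dt}(\bp\cdot\delta\br)=|\bp|\,\delta v_0 .
\label{eq:pdr}
\end{equation}
At fixed $v_0$ the contact form $\alpha=\bn\cdot d\br$ therefore
satisfies
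\begin{equation}
\Phi^*\alpha=\rho\,\alpha,\qquad
\rho=\frac{|\bp(0)|}{|\bp(T)|}
=\exp\int_0^T\!\bn\cdot D\bu\,\bn\,dt .
\label{eq:rho}
\end{equation}
Over one period, the distance between two neighboring fronts is
multiplied by $\rho$.  We call a burning fixed point
\emph{contracting}, \emph{neutral}, or \emph{expanding} according as
$\rho<1$, $\rho=1$, or $\rho>1$.

\subsection{Slow zones as spaces of loops}

For a Lipschitz loop $\gamma:\R/T\mathbb Z\to M$, define its swimming
velocity and its top speed by
\begin{equation}
\ba_\gamma=\dot\gamma-\bu(\gamma,t),\qquad
c(\gamma)=\|\ba_\gamma\|,
\end{equation}
where $\|\cdot\|$ is the essential supremum norm.  Let
$\Lambda_v=\{\gamma:c(\gamma)\le v\}$, with the uniform distance.  The
condition $c\le v$ says that
$|\gamma(t')-\gamma(t)-\int_t^{t'}\bu|\le v|t'-t|$ for all $t,t'$, so
it survives uniform limits.  By the Arzel\`a--Ascoli theorem, closed
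bounded subsets of $\Lambda_v$ are compact.

A \emph{slow zone} is a compact, relatively open subset $Z$ of
$\Lambda_{v_0}$.  On a torus, $\Lambda_{v_0}$ itself is one.  Each
fixed point of $F$ or $\Phi$ traces a loop in $\Lambda_{v_0}$, and we
say that it \emph{belongs} to $Z$ if this loop lies in $Z$.  The zone
is \emph{regular} if no neutral fixed point belongs to it.

We use the standard fixed point index~\cite{Dold65}.  It is defined
for any compact, relatively open set of fixed points of a map $f$, and
equals $\sum\operatorname{sign}\det(\mathsf 1-Df)$ when these are
nondegenerate (no multiplier equals $1$).  It is additive, is
multiplicative for product maps, and is constant along homotopies for
which the set remains compact and relatively open.  A map with values
in a submanifold has the same index as its restriction.  For a regular
slow zone, let $I(Z)$ be the index of the fixed points of $F$ that
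belong to $Z$.  Let $J_c(Z)$ and $J_e(Z)$ be the indices of the
contracting and expanding fixed points of $\Phi$ that belong to $Z$.

\section{Burning fixed points}
\label{sec:BFP}

\subsection{Stability}
\label{sec:stability}

At a burning fixed point, Eq.~(\ref{eq:rho}) shows that $D\Phi$
preserves the hyperplane $\ker\alpha$ and acts on the quotient as
multiplication by $\rho$.  On $\ker\alpha$ it multiplies the
symplectic form $d\alpha$ by $\rho$.  This gives the usual pairing of
multipliers for a contact map.

\begin{theorem}
\label{t:stability}
The multipliers of a burning fixed point are $\rho$ and $d-1$ pairs
$(\lambda,\rho/\lambda)$.  For $d=2$, let $\Delta$ be the sum of the
pair.  The type of a hyperbolic point and its index,
$\operatorname{sign}[(1-\rho)(1-\Delta+\rho)]$, are as follows.
\begin{center}
\begin{tabular}{l|cc}
 & $\rho<1$ & $\rho>1$\\ \hline
$\Delta>1+\rho$ & SSU$^+$, $-1$ & SUU$^+$, $+1$\\
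$|\Delta|<1+\rho$ & SSS, $+1$ & UUU, $-1$\\
$\Delta<-1-\rho$ & SSU$^-$, $+1$ & SUU$^-$, $-1$
\end{tabular}
\end{center}
The superscript is the common sign of the paired multipliers.
\end{theorem}

By a BIM we mean the unstable manifold of a hyperbolic burning fixed
point, when that manifold has dimension $d-1$.  An expanding point has
at least $d$ unstable multipliers, so a BIM is always attached to a
contracting point.

\subsection{Critical burning speeds}
\label{sec:critical}

Call $v_0$ \emph{critical} if it admits a neutral fixed point.  Lift
the motion to $\R^d$, and regard the endpoint $(\br_T,\bp_T)$ and
$q=\int_0^T|\bp|\,dt>0$ as smooth functions of $(\br,\bp,v_0)$, with
$\bp\ne0$.  Equation~(\ref{eq:pdr}) gives
$\bp_T\cdot d\br_T-\bp\cdot d\br=q\,dv_0$.  For $\mathbf m\in\Gamma$
put
\begin{equation}
f_{\mathbf m}=v_0-\bp\cdot(\br_T-\br-\mathbf m)/q .
\end{equation}
At a neutral fixed point, $\bp_T=\bp$ and $\br_T=\br+\mathbf m$ for
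some $\mathbf m$.  There $f_{\mathbf m}=v_0$ and $df_{\mathbf m}=0$.
Sard's theorem now yields the following.

\begin{lemma}
\label{l:sard}
The critical speeds have measure zero.  For all other $v_0$, every
slow zone is regular.
\end{lemma}

The topology of a slow zone can change only at a critical speed, as
shown in Appendix~\ref{app:push}.

\begin{lemma}
\label{l:push}
Let $Z$ be a regular slow zone.  For each small $\epsilon>0$ there is
$\delta>0$ such that, for $|v-v_0|\le\delta$, the set
\begin{equation}
Z_v=\{\gamma\in\Lambda_v:\dist(\gamma,Z)\le\epsilon\}
\end{equation}
is compact and relatively open in $\Lambda_v$, with $Z_{v_0}=Z$.  All
inclusions among these sets are homotopy equivalences.
\end{lemma}

\subsection{Topological index theory}
\label{sec:index}

The outcome of this section is Theorem~\ref{t:index}.  We fix a
regular slow zone $Z$, construct an auxiliary symplectic map $\Psi$,
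and compute its index in two ways.

\subsubsection{Polygonal loops}

Let $\tau=T/N$ and $t_k=k\tau$.  A closed polygon $y$ in $M$, with
vertices $\br_k$ at the times $t_k$, has discrete swimming velocities
\begin{equation}
\ba_k=(\br_{k+1}-\br_k)/\tau-\bu(\br_k,t_k),
\end{equation}
computed in a lift to $\R^d$.  Closed polygons form a flat manifold of
dimension $Nd$.  Let $Y$ be the open set of those that have all
$|\ba_k|<v_0$ and lie at distance less than $\epsilon$ from $Z$.
Appendix~\ref{app:polygons} proves the following.

\begin{lemma}
\label{l:polygons}
For large $N$, the polygons in $Y$ lie within $\epsilon/2$ of $Z$, and
$Y$ is homotopy equivalent to $Z$.
\end{lemma}

In particular, $Y$ has compact closure, and $\max_k|\ba_k|=v_0$ on its
boundary.

On the ball $|\ba|<v_0$ consider the strictly convex function
$\ell(\ba)=-\log(v_0^2-|\ba|^2)$.  Its gradient is a diffeomorphism
onto $\R^d$, with inverse
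\begin{equation}
\bm\beta(\bp)=\frac{v_0^2\,\bp}{1+\sqrt{1+v_0^2|\bp|^2}} .
\end{equation}
Note that $\bm\beta(0)=0$, while $\bm\beta(\bp)-v_0\bp/|\bp|\to0$ as
$|\bp|\to\infty$.  Put $\mathsf A_k=\mathsf 1+\tau D\bu(\br_k,t_k)$,
which has positive determinant for large $N$.  Define
$\Psi(\br_0,\bp_0)=(\br_N,\bp_N)$ by
\begin{equation}
\begin{aligned}
\bp_{k+1}&=(\mathsf A_k^T)^{-1}\bp_k,\\
\br_{k+1}&=\br_k+\tau\bu(\br_k,t_k)+\tau\bm\beta(\bp_{k+1}).
\end{aligned}
\label{eq:Psi}
\end{equation}
This map describes passive advection at $\bp=0$ and front propagation
at $\bp=\infty$.

To make this precise, let $F_N$ be the restriction of $\Psi$ to
$\bp=0$.  For the initial condition $\bp_0=R\bn$, let
\begin{equation}
\Phi_{N,R}(\br_0,\bn)=\Big(\br_N,\frac{\bp_N}{|\bp_N|}\Big),\quad
\rho_{N,R}=\frac{R}{|\bp_N|}.
\end{equation}
The ratios $|\bp_k|/R$ are bounded above and away from zero, so
Eq.~(\ref{eq:Psi}) is an Euler scheme for Eqs.~(\ref{eq:ode}) and
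(\ref{eq:adjoint}) with error $O(\tau+1/R)$.  Hence $F_N\to F$,
$\Phi_{N,R}\to\Phi$, and $\rho_{N,R}\to\rho$ as $N,R\to\infty$,
uniformly on compact sets.  The polygons converge in the same way to
the corresponding trajectories.

Choose small, relatively compact neighborhoods $W_c$ and $W_e$ of the
contracting and expanding fixed points that belong to $Z$.  We require
that $\rho<1$ on $\overline W_c$, that $\rho>1$ on $\overline W_e$,
and that trajectories from both closures stay within $\epsilon/2$ of
$Z$ for $0\le t\le T$.  Consider fixed points of $\Phi_{N,R}$ whose
polygons lie in $Y$.  As $N,R\to\infty$, any limit of such points is a
fixed point of $\Phi$ belonging to $Z$, and so is not neutral.  For
all large $N$ and $R$ these points therefore lie in $W_c\cup W_e$.
Conversely, every fixed point of $\Phi_{N,R}$ in $W_c\cup W_e$ has its
polygon in $Y$.  The same argument applies to $F_N$.

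From now on we count only fixed points whose polygons lie in $Y$.
Since the index is stable under uniform approximation, for all large
$N$ and $R$:
\begin{enumerate}
\item[(a)] the fixed points of $F_N$ have index $I(Z)$;
\item[(b)] those of $\Phi_{N,R}$ with $\rho_{N,R}<1$ have index
  $J_c(Z)$;
\item[(c)] none of those of $\Phi_{N,R}$ has $\rho_{N,R}=1$.
\end{enumerate}
Fix such $N$ and $R$.  Because (c) also holds for every larger radius,
$\Psi$ has no fixed point with $|\bp|\ge R$.  Its fixed points thus
form a compact set, whose index we denote by $\ind\Psi$.

\subsubsection{First count: contracting the momentum}

Let $\Pi$ be the nearest-point projection onto the ball $|\bp|\le R$.
For $0\le s\le1$ define
\begin{equation}
g_s(\br,\bp)=(\br_N,s\,\bp_N),\qquad
(\br_N,\bp_N)=\Psi(\br,\Pi\bp).
\end{equation}
The momenta in this construction are bounded.  The fixed points whose
polygons lie in $Y$ therefore form a compact, relatively open set
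throughout the homotopy, and their index is independent of $s$.

The map $g_0$ takes values in $M\times\{0\}$, where it equals $F_N$.
By (a), its index is $I(Z)$.

The map $g_1$ agrees with $\Psi$ for $|\bp|\le R$, and this region
contributes $\ind\Psi$.  For $|\bp|>R$, in the polar coordinates
$(\br,\bn,|\bp|)$,
\begin{equation}
g_1=\big(\Phi_{N,R}(\br,\bn),\;R/\rho_{N,R}(\br,\bn)\big).
\end{equation}
Its fixed points in this region correspond exactly to those of
$\Phi_{N,R}$ with $\rho_{N,R}<1$.  Near them, the last component can
be deformed to the constant $2R$ through values greater than $R$.  By
the product property and (b), this region contributes $J_c(Z)$.  Hence
\begin{equation}
I(Z)=\ind\Psi+J_c(Z).
\label{eq:first}
\end{equation}

\subsubsection{Second count: a variational principle}

On $Y$ define the action $\mathcal A=\sum_k\mathcal L_k$, where
$\mathcal L_k(\br_k,\br_{k+1})=\tau\ell(\ba_k)$.  With
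$\bp_{k+1}=\nabla\ell(\ba_k)$ and indices taken modulo $N$,
\begin{equation}
\partial\mathcal A/\partial\br_k=\bp_k-\mathsf A_k^T\bp_{k+1}.
\end{equation}
The critical points of $\mathcal A$ are thus the fixed points of
$\Psi$, and they form a compact set.  Also, $\mathcal A$ is bounded
below and tends to $+\infty$ at the boundary of $Y$.  For $h$ above
all critical values, $\{\mathcal A\le h\}$ is therefore a compact
manifold with boundary and a deformation retract of $Y$, and
$\nabla\mathcal A$ points outward on its boundary.  In particular,
$\chi(Z)=\chi(Y)$ is well defined.

By Sard's theorem, we can subtract arbitrarily small constant vectors
$\mathbf e_k$ from $\partial\mathcal A/\partial\br_k$ so that all
zeros become nondegenerate.  Locally this subtracts
$\mathbf e_k\cdot\br_k$ from $\mathcal L_k$.  It replaces $\bp_k$ by
$\bp_k-\mathbf e_k$ on the right of Eq.~(\ref{eq:Psi}), which leaves
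$\ind\Psi$ unchanged.  The zeros in $\{\mathcal A\le h\}$ correspond
to the perturbed fixed points near the original ones.  Let $\mathsf H$
be the Hessian of $\mathcal A$.  The Poincar\'e--Hopf theorem gives
\begin{equation}
\sum_{\text{zeros}}\operatorname{sign}\det\mathsf H=\chi(Y).
\end{equation}

We now use the discrete Hill formula (Theorem~2.1 of Bolotin and
Treschev~\cite{Bolotin10}).  It states that the monodromy matrix
$\mathsf P$ of a periodic orbit of a discrete Lagrangian system in $d$
dimensions satisfies
\begin{equation}
\det(\mathsf 1-\mathsf P)
=\frac{(-1)^d\det\mathsf H}{\prod_k\det\mathsf B_k},\qquad
\mathsf B_k=-\partial_1\partial_2\mathcal L_k ,
\end{equation}
provided the $\mathsf B_k$ are invertible.  The formula concerns only
the linearized recurrence, so $\mathcal L_k$ may depend on $k$.  Here
$\mathsf B_k=\tau^{-1}\mathsf A_k^TD^2\ell(\ba_k)$ has positive
determinant.  Summing over the zeros, we find
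\begin{equation}
\ind\Psi=(-1)^d\chi(Z).
\label{eq:second}
\end{equation}

Equations~(\ref{eq:first}) and (\ref{eq:second}) determine $J_c$.  To
find $J_e$, apply the result to the flow $-\bu(\br,-t)$, whose slow
loops are those of $\bu$ run backward.  This replaces $F$ by $F^{-1}$,
$\rho$ by $1/\rho$, and $\Phi$ by $\Phi^{-1}$ (up to the change
$\bn\to-\bn$).  Inverting an orientation-preserving diffeomorphism in
$m$ dimensions multiplies its index by $(-1)^m$.  Thus
$-J_e=(-1)^dI-(-1)^d\chi$, and we have proved our main result.

\begin{theorem}
\label{t:index}
In a smooth time-periodic flow of dimension $d\ge2$, every regular
slow zone $Z$ has the homotopy type of a compact manifold with
boundary, and
\begin{align}
J_c(Z)&=I(Z)-(-1)^d\chi(Z),\\
J_e(Z)&=(-1)^d\,[\chi(Z)-I(Z)].
\end{align}
For almost every $v_0$ this applies to all slow zones.
\end{theorem}

\subsection{Existence criteria}
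\label{sec:existence}

For planar flows, Theorems~\ref{t:stability} and \ref{t:index} combine
into a count by stability type.

\begin{theorem}
\label{t:count}
Let $d=2$ and let $Z$ be a regular slow zone.  If its burning fixed
points are hyperbolic, then
\begin{equation}
\begin{aligned}
\chi(Z)-I(Z)&=N^+_{SSU}-N^-_{SSU}-N_{SSS}\\
&=N^+_{SUU}-N^-_{SUU}-N_{UUU}.
\end{aligned}
\label{eq:count}
\end{equation}
If its contracting fixed points are merely nondegenerate, then at
least $\chi(Z)-I(Z)$ of them have type SSU$^+$ and so carry BIMs.
\end{theorem}

The last statement holds because SSU$^+$ is the only nondegenerate
contracting type with negative index.  For a steady flow and small
$T$, a slow zone is homotopy equivalent to the corresponding component
of $\{|\bu|\le v_0\}$ (Appendix~\ref{app:steady}).  Negative
multipliers do not occur, and $I=N_e-N_h$ in the incompressible case.
For a disc, Eq.~(\ref{eq:count}) then reduces to Eq.~(\ref{eq:MM}).

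We next give two situations in which $\chi$ is known.  Suppose first
that the minimum $c_0<v_0$ of $c$ on $Z$ is attained at a single loop
$\gamma_0$.  Suppose also that, for every speed in $(c_0,v_0]$, no
neutral fixed point has its loop in $Z$.  Applying Lemma~\ref{l:push}
at each of these speeds shows that $Z\cap\Lambda_v\subset Z$ is a
homotopy equivalence for $c_0<v\le v_0$.  As $v$ decreases to $c_0$,
the compact sets $Z\cap\Lambda_v$ shrink to $\gamma_0$.  On the
straight segment from $\gamma\in Z\cap\Lambda_v$ to $\gamma_0$ we have
$c\le v+O(\|\gamma-\gamma_0\|)$, which is less than $v_0$ for $v$ near
$c_0$.  The inclusion is then also null-homotopic, so $Z$ is
contractible.

Next, let $\gamma_0$ be a nondegenerate advective periodic orbit.
Along any loop $\gamma$ define
\begin{equation}
L_\gamma\bxi=\dot\bxi-D\bu(\gamma,t)\,\bxi .
\end{equation}
On periodic functions $L_{\gamma_0}$ is invertible.  Let $G$ be the
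norm of its inverse with respect to $\|\cdot\|$, and let $K>0$ be a
Lipschitz constant for $D\bu$.  A loop $\gamma=\gamma_0+\bxi$
satisfies
\begin{equation}
\|\bxi\|\le G\big[c(\gamma)+\tfrac12K\|\bxi\|^2\big].
\label{eq:kant}
\end{equation}
If $v_0<1/(2KG^2)$, this excludes $\|\bxi\|=1/(KG)$ for admissible
loops, as in Kantorovich's analysis of Newton's method.  The
admissible loops with $\|\bxi\|<1/(KG)$ therefore form a slow zone.
For each of them $\|L_\gamma-L_{\gamma_0}\|<1/G$, so $L_\gamma$ is
invertible and Eq.~(\ref{eq:adjoint}) has no nonzero periodic
solution.  This rules out neutral fixed points at every speed.
Finally, Eq.~(\ref{eq:kant}) shows that $\gamma_0$ is the only loop in
the zone with $c=0$.  The first situation now applies.

\begin{theorem}
\label{t:exist}
\emph{(i)} Suppose that $c$ has a unique minimizer $\gamma_0$ in the
slow zone $Z$, with $c(\gamma_0)<v_0$, and that no neutral fixed point
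of any speed in $(c(\gamma_0),v_0]$ has its loop in $Z$.  Then
$\chi(Z)=1$.

\emph{(ii)} These hypotheses hold for the admissible loops within
$1/(KG)$ of a nondegenerate advective orbit $\gamma_0$ whenever
\begin{equation}
v_0<\frac{1}{2KG^2}.
\label{eq:threshold}
\end{equation}
\end{theorem}

Consider the planar case, with nondegenerate burning fixed points.  If
$\gamma_0$ is an advective saddle with positive multipliers, then
$I=-1$, and at least two BIMs exist throughout the range
(\ref{eq:threshold}).  The constant $1/2$ cannot be increased, even
for incompressible flows (Appendix~\ref{app:sharp}).  If instead
$c(\gamma_0)>0$, then $I=0$, and the zone contains at least one BIM
that has no advective counterpart.

\section{Burning invariant manifolds: barriers and leaks}
\label{sec:BIM}

Fix a BIM, attached to the point $(\br_*,\bn_*)$.  Let $\gamma(t)$,
$\bn(t)$, and $\bp(t)$ describe the orbit of this point, and write
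$L=L_\gamma$.  Let $W_t$ be the local BIM at time $t$, and $E_t$ its
tangent space at the orbit.

\subsection{BIMs are fronts, but may fold}

Vectors tangent to the BIM shrink to zero under backward iteration.
By Eq.~(\ref{eq:rho}), the value of $\alpha$ on such a vector is its
value on the $k$th preimage times $k$ factors of $\rho$, which are
eventually less than $1$.  Hence $\alpha$ vanishes on the BIM.  This
is the front compatibility property found by Mitchell and
Mahoney~\cite{Mitchell12}, here in $d$ dimensions.

A vector in $E_t$ is thus a pair $(\bxi,\bw)=(\delta\br,\delta\bn)$
with both entries normal to $\bn$.  It evolves according to
\begin{equation}
L\bxi=v_0\bw,\qquad
\delta\dot\bp=-D\bu^T\delta\bp-\mathsf C\,\bxi ,
\label{eq:jacobi}
\end{equation}
where $\mathsf C$ is the Hessian of $\bp\cdot\bu$ with respect to
$\br$, and $|\bp|\bw$ is the part of $\delta\bp$ normal to $\bn$.  We
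call the BIM \emph{folded} if, at some time, $E_t$ contains a nonzero
vector with $\bxi=0$.  At that instant the projection of the BIM into
the fluid is singular at the orbit itself.

A BIM attached to an equilibrium of a steady flow is never folded.  If
$(0,\bw)$ lay in the invariant space $E$, then by
Eq.~(\ref{eq:jacobi}) so would a vector $(v_0\bw,\bw')$.  On this pair
$d\alpha$ has the value $v_0|\bw|^2$, whereas $d\alpha$ vanishes on
$E$.

\subsection{A criterion for one-sided barriers}

Suppose first that the BIM is not folded.  Near the orbit, $W_t$ then
projects to a smooth, periodically moving hypersurface with normal
$\bn$ and normal speed $\bu\cdot\bn+v_0$.  Let $f(\br,t)$ be the
signed distance to it, positive on the side toward which $\bn$ points.
In a thin tube around $\gamma$, the function
$\partial_tf+\bu\cdot\nabla f+v_0$ is smooth and vanishes where $f=0$,
so it is bounded by $C|f|$.  Since $|\nabla f|=1$, any admissible path
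in the tube obeys $\dot f\le C|f|$.  By Gronwall's inequality it
cannot pass from $f\le0$ to $f>0$.  Passage in the other direction is
possible, by swimming along $-\bn$.

Suppose now that the BIM is folded.  For Lipschitz fields $\bxi,\bet$
normal to $\bn(t)$, define the second variation
\begin{equation}
Q(\bxi,\bet)=\int\Big[\bxi\cdot\mathsf C\bet
-\frac{|\bp|}{v_0}\,L\bxi\cdot L\bet\Big]dt .
\end{equation}
The field $L\bet$ is also normal to $\bn$, because
$\bp\cdot L\bet=d(\bp\cdot\bet)/dt=0$.  If $\bxi$ solves
Eq.~(\ref{eq:jacobi}), it follows that the integrand equals
$-d(|\bp|\,\bw\cdot\bet)/dt$.

Take a solution in $E_t$ with $\bxi(t_*)=0$ and $\bw(t_*)\ne0$.  Let
$\tilde\bxi$ equal $\bxi$ for $t\le t_*$ and vanish afterward.  As
$t\to-\infty$, the quantities $\bxi$, $\bw$, and $|\bp|$ all decay
exponentially, the last because $\rho<1$.  Therefore
\begin{equation}
Q(\tilde\bxi,\tilde\bxi)=0,\qquad
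Q(\tilde\bxi,\bet)=-|\bp|\,\bw\cdot\bet\,\big|_{t_*}
\end{equation}
for compactly supported $\bet$.  Choosing $\bet(t_*)=-\bw(t_*)$ and
adding a small positive multiple of $\bet$ to $\tilde\bxi$ makes $Q$
positive.  It remains positive if we cut off the tail far in the past.
A shift by whole periods multiplies $Q$ by a positive constant.  We
thus obtain a field $\bxi_0$, supported in some interval $[0,kT]$,
with $Q(\bxi_0,\bxi_0)>0$.

This field describes a detour that overtakes the front element.
Choose further fields $\bxi_1,\dots,\bxi_{d-1}$, normal to $\bn$, that
vanish at $t=0$ and form a basis of $\bn_*^\perp$ at $t=kT$.  Put
$\bw_i=L\bxi_i/v_0$.  For small $h>0$, $y\in\R^{d-1}$, and $s>0$, use
the swimming velocity
\begin{equation}
\begin{aligned}
\ba&=v_0(1-h^2s)\,\frac{\bn+\bw}{\sqrt{1+|\bw|^2}},\\
\bw&=h\bw_0+h^2\textstyle\sum_{i\ge1}y_i\bw_i ,
\end{aligned}
\end{equation}
which has $|\ba|\le v_0$.  The path from $\br_*$ stays within $O(h)$
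of $\gamma$.  Its first-order displacement is $h\bxi_0$, which
vanishes at $kT$, so its endpoint is
\begin{equation}
\br_*+h^2\Big[\bze+\sum_{i\ge1}y_i\bxi_i(kT)+s\bze'\Big]+O(h^3),
\label{eq:endpoint}
\end{equation}
uniformly for bounded $(y,s)$.  Here $\bze$ and $\bze'$ are the values
at $kT$ of the solutions, with zero initial data, of
\begin{equation}
\begin{aligned}
L\bze&=\tfrac12D^2\bu(\bxi_0,\bxi_0)-\tfrac12v_0|\bw_0|^2\bn,\\
L\bze'&=-v_0\bn .
\end{aligned}
\end{equation}
Taking the scalar product with $\bp$ and integrating gives
\begin{equation}
\bp\cdot\bze=\tfrac12Q(\bxi_0,\bxi_0)>0,\quad
\bp\cdot\bze'=-v_0\!\int_0^{kT}\!|\bp|\,dt<0
\end{equation}
at time $kT$.  The bracket in Eq.~(\ref{eq:endpoint}) is therefore an
invertible affine function of $(y,s)$ that vanishes at a point with
$s>0$.  Take a closed ball about this point within $\{s>0\}$, and fix
$h$ small.  On this ball the endpoint map has degree $\pm1$ about
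$\br_*$.  The degree is unchanged by small displacements of the
starting point and of the target, so every nearby target is reached
from every nearby start.

\begin{theorem}
\label{t:barrier}
For a BIM of a time-periodic flow in any dimension, exactly one of the
following holds.

\emph{(i)} The BIM is not folded.  Its projection divides a tube about
the orbit into two sides, and no admissible path in the tube crosses
it in the burning direction.

\emph{(ii)} The BIM is folded.  For every tube about the orbit there
are an integer $k$ and a ball about $\br_*$ such that any two points
of the ball are joined, during $0\le t\le kT$, by an admissible path
in the tube.
\end{theorem}

In case (ii), a stimulation anywhere in the ball burns the whole ball
within $k$ periods.  No barrier of any regularity can then pass
through the orbit.  This is consistent with the no-passing lemma of
Mitchell and Mahoney~\cite{Mitchell12}, which applies where the
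projected BIM is smooth.  It shows that the cusps which open a barrier
need not stay away from the fixed point.

\subsection{Planar flows}

For $d=2$, let $\bg$ be the unit tangent obtained by turning $\bn$
through $\pi/2$, and write $\bxi=\xi\bg$ and $\bw=w\bg$.  The
orientation of the front element turns at the rate
$-\bn\cdot D\bu\,\bg$, so the linearized equations are
\begin{equation}
\dot\xi=\mu\xi+v_0w,\qquad \dot w=-b\,\xi+(\nu-\mu)w ,
\label{eq:planar}
\end{equation}
where $\mu=\bg\cdot D\bu\,\bg$, $\nu=\bn\cdot D\bu\,\bn$, and
$b=\bn\cdot D^2\bu(\bg,\bg)$.  At an SSU$^-$ point, the unstable
solution $\xi$ changes sign in each period, so the BIM is folded.

At an SSU$^+$ point, let $\theta$ be the polar angle of
$(\xi,-w\sqrt{v_0/K})$ for the unstable solution.  Let $S$ bound the
norm of the rate-of-strain tensor $(D\bu+D\bu^T)/2$.  Since $|b|\le K$
and $|\mu|,|\nu|\le S$, Eq.~(\ref{eq:planar}) gives
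\begin{align}
\dot\theta&=\sqrt{Kv_0}\,\Big(\frac bK\cos^2\theta+\sin^2\theta\Big)
-\frac{2\mu-\nu}{2}\sin2\theta\nonumber\\
&\le\sqrt{Kv_0}+\tfrac32S\,|\sin2\theta| .
\label{eq:prufer}
\end{align}
The multiplier is positive, so $\theta$ changes by a multiple of
$2\pi$ in one period.  Also, $\dot\theta>0$ whenever $\xi=0$.  If
$\xi$ ever vanishes, $\theta$ must therefore advance by at least
$2\pi$ during the next period.  By Eq.~(\ref{eq:prufer}), this takes
at least the time
\begin{equation}
T_*=2\int_0^\pi\frac{d\phi}{\sqrt{Kv_0}+\frac32S\sin\phi}.
\end{equation}

\begin{theorem}
\label{t:planar}
In a planar flow, the BIM of an SSU$^-$ point is never a barrier near
its orbit.  If $T<T_*$, the BIM of an SSU$^+$ point always is.  Thus,
for $T<T_*$, a regular slow zone whose contracting fixed points are
nondegenerate carries at least $\chi(Z)-I(Z)$ local one-sided
barriers.
\end{theorem}

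The condition $T<T_*$ holds whenever the driving frequency $2\pi/T$
exceeds $\sqrt{Kv_0}+3S/2$.  It also holds at any frequency for
sufficiently slow fronts, since $T_*\to\infty$ as $v_0\to0$.

\subsection{A BIM that leaks}

Consider the incompressible flow of period $\pi$
\begin{equation}
\begin{gathered}
u_x=-v_0-x+\tfrac12b(t)\,y^2,\qquad u_y=y,\\
v_0\,b(t)=\tfrac{13}{4}-4\sin2t-4\sin^4t .
\end{gathered}
\label{eq:example}
\end{equation}
The front element at the origin with $\bn=\hat{\mathbf x}$ is
stationary, with $\mu=1$ and $\nu=-1$.  Equation~(\ref{eq:planar})
becomes $\ddot\xi+\dot\xi+(v_0b-2)\xi=0$.  Substitution verifies the
solution
\begin{equation}
\xi(t)=\sin t\;\exp\!\big[\tfrac12(t-\sin2t)\big].
\end{equation}
For $T=\pi$, the multipliers are therefore $-e^{\pi/2}$,
$-e^{-3\pi/2}$, and $\rho=e^{-\pi}$.  The point has type SSU$^-$, and
its BIM is folded.  For $T=2\pi$ the same point has type SSU$^+$, so
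Theorem~\ref{t:planar} needs some restriction on the period.  The flow
has a fixed saddle-type strain at this point, and the front element
does not move, yet fronts pass it freely.

The example also illustrates the index formula.  The system
(\ref{eq:example}) is triangular, so each periodic swimming velocity
produces exactly one loop, and every $L_\gamma$ has multipliers
$e^{\pm T}$.  Hence $\Lambda_{v_0}$ is a regular slow zone with
$I=-1$, and $\chi=1$ by Theorem~\ref{t:exist}(i).  For $T=\pi$, the
origin contributes $+1$ to $J_c=-2$.  The leaking BIM must therefore
be accompanied by other contracting fixed points of total index $-3$.

\section{Concluding remarks}
\label{sec:conclusion}

The steady theory of burning fixed points rests on the region
$|\bu|\le v_0$.  Replacing this region by the space of admissible
loops extends the topological count to arbitrary periodic driving and
to any dimension.  The driving introduces two new features: fixed
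points with negative multipliers, which enter the planar count with
the sign opposite to that of ordinary BIMs, and folded BIMs, which do
not bound fronts near their orbits.

The results have three limits.  The barrier statements are local, so a
front may still travel around a barrier by the cusp and turnstile
mechanisms~\cite{Mitchell12,Mahoney13}.  For $d\ge3$, the index does
not separate BIMs from other contracting points of the same parity.
Finally, for $T\ge T_*$, the planar count does not say which SSU$^+$
points are folded, and each must be tested with
Eq.~(\ref{eq:planar}).

\appendix
\section{Derivations}

\subsection{Proof of Lemma~\ref{l:push}}
\label{app:push}

For small $\epsilon$, no loop of $\Lambda_{v_0}\setminus Z$ lies
within $2\epsilon$ of $Z$.  By compactness, the loops of
$\Lambda_{v_0+\delta}$ within $2\epsilon$ of $Z$ approach $Z$ as
$\delta\to0$.  We take $\delta$ so small that they all lie within
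$\epsilon/2$ of $Z$.  Each $Z_v$ is then compact and relatively open,
and a continuous path in $\Lambda_v$ cannot leave it.

We first show that each $\gamma\in Z$ has a periodic Lipschitz
variation $\bxi$ with
\begin{equation}
\|\ba_\gamma+L_\gamma\bxi\|<v_0 .
\label{eq:slater}
\end{equation}
Let $V$ be the finite-dimensional space of periodic solutions of
Eq.~(\ref{eq:adjoint}) along $\gamma$, with the $L^1$ norm.  The
functional $\bp\mapsto\int_0^T\bp\cdot\ba_\gamma\,dt$ on $V$ has norm
at most $v_0$.  If the norm were $v_0$, it would be attained.  That
would force $\ba_\gamma=v_0\bp/|\bp|$ for some nonzero $\bp\in V$,
giving a neutral fixed point.  So the norm is less than $v_0$.  By the
Hahn--Banach theorem, there is $\bb$ with $\|\bb\|<v_0$ and
$\int_0^T\bp\cdot(\bb-\ba_\gamma)\,dt=0$ for all $\bp\in V$.  By the
Fredholm alternative, $L_\gamma\bxi=\bb-\ba_\gamma$ has a periodic
solution, which proves Eq.~(\ref{eq:slater}).

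For a loop $\gamma'$ uniformly close to $\gamma$, put
$\bxi'=\bxi+\gamma-\gamma'$.  Then
\begin{equation}
\ba_{\gamma'}+L_{\gamma'}\bxi'
=\dot\gamma+\dot\bxi-\bu(\gamma',t)-D\bu(\gamma',t)\,\bxi' .
\end{equation}
The derivative of $\gamma'$ has canceled, so Eq.~(\ref{eq:slater})
persists on a uniform neighborhood of $\gamma$.  Cover $Z$ by finitely
many such neighborhoods, and reduce $\delta$ so that they cover
$Z_{v_0+\delta}$.  The inequality is convex in $\bxi$.  A partition of
unity therefore gives fields $\bxi_\gamma$, continuous in
$\gamma\in Z_{v_0+\delta}$ and uniformly bounded in Lipschitz norm,
such that
\begin{equation}
\|\ba_\gamma+L_\gamma\bxi_\gamma\|\le v_0-\kappa
\label{eq:margin}
\end{equation}
for some $\kappa>0$.

Let $P_s\gamma=\gamma+s\bxi_\gamma$.  Its swimming velocity is
\begin{equation}
(1-s)\,\ba_\gamma+s\,(\ba_\gamma+L_\gamma\bxi_\gamma),
\end{equation}
up to a Taylor remainder of size at most $Cs^2$.  Fix $s_0\in(0,1)$
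with $Cs_0\le\kappa/2$.  For $0\le s\le s_0$,
\begin{equation}
c(P_s\gamma)\le(1-s)\,c(\gamma)+s\,(v_0-\kappa/2).
\end{equation}
Reduce $\delta$ once more so that $\delta\le s_0\kappa/4$.  Then $P_s$
maps each $Z_v$ with $|v-v_0|\le\delta$ into itself, and $P_{s_0}$
maps $Z_{v_0+\delta}$ into $Z_{v_0-\delta}$.  Hence $P_{s_0}$ is a
homotopy inverse to each inclusion.

\subsection{Proof of Lemma~\ref{l:polygons}}
\label{app:polygons}

We keep the notation of Appendix~\ref{app:push} and regard polygons as
loops.  All loops below have a common Lipschitz bound, so the errors
$O(\tau)$ are uniform.  A polygon $y\in Y$ has $c(y)\le v_0+O(\tau)$.
For large $N$ it therefore lies in $Z_{v_0+\delta}$, and so within
$\epsilon/2$ of $Z$.  It follows that a continuous path of polygons
with all $|\ba_k|<v_0$ cannot leave $Y$.

Let $X=Z_{v_0-\delta}$, which is homotopy equivalent to $Z$.  Let
$\sigma\gamma$ be the polygon with vertices $\gamma(t_k)$.  Its
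velocity $\ba_k$ differs by $O(\tau)$ from the mean of $\ba_\gamma$
over the $k$th step.  Hence $\sigma$ maps $X$ into $Y$ for large $N$.
In the other direction, $P_{s_0}$ maps $Y$ into $X$.

For $\gamma\in X$, the loops $\gamma$ and $\sigma\gamma$ are $O(\tau)$
apart.  On the straight segment between them $c\le v_0+O(\tau)$, so
this segment lies in $Z_{v_0+\delta}$.  Applying $P_{s_0}$ to it gives
a homotopy in $X$ from $P_{s_0}\sigma$ to $P_{s_0}$, and the latter is
homotopic to the identity.

For $y\in Y$, consider $y_s=\sigma P_sy$, with $y_0=y$.  Its
velocities are $(1-s)\ba_k+s\bb_k$, up to a remainder of size at most
$Cs^2$.  Here $\bb_k$ differs by $O(\tau)$ from the mean of
$\ba_y+L_y\bxi_y$ over the $k$th step.  By Eq.~(\ref{eq:margin}), for
large $N$ and $s\le s_0$ these velocities have magnitude at most
\begin{equation}
(1-s)|\ba_k|+s\,(v_0-\kappa/4)<v_0 .
\end{equation}
Thus $y_s$ remains in $Y$, and $\sigma P_{s_0}$ is homotopic to the
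identity of $Y$.

\subsection{The steady limit}
\label{app:steady}

Let $\bu$ be steady, and let $\mathcal S$ be a compact component of
$\{|\bu|\le v_0\}$ with $\nabla|\bu|^2\ne0$ on its boundary.  An
admissible loop near $\mathcal S$ has diameter $O(T)$.  Averaging its
equation shows that its mean position $\bar\gamma$ satisfies
$|\bu(\bar\gamma)|\le c(\gamma)+O(T)$.  For small $T$, these loops
therefore form a slow zone $Z$.  A Lipschitz vector field has no
nonconstant periodic orbits of arbitrarily short
period~\cite{Yorke69}, so the fixed points belonging to $Z$ are
equilibria.  At a burning equilibrium,
$\nabla|\bu|^2=-2v_0\nu\,\bn$ with $\nu=\bn\cdot D\bu\,\bn$.  Hence
$\rho=e^{\nu T}\ne1$, and $Z$ is regular.

In Appendix~\ref{app:push} we may now take
\begin{equation}
\bxi_\gamma=\bar\gamma-\gamma-\vartheta\,(D\bu^T\bu)(\bar\gamma),
\end{equation}
with $\vartheta>0$ small.  Then
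$\ba_\gamma+L_\gamma\bxi_\gamma$ equals
$-(\bu-\vartheta D\bu\,D\bu^T\bu)(\bar\gamma)+O(T)$.
Equation~(\ref{eq:margin}) holds with $\kappa$ independent of $T$, so
$P_{s_0}$ lowers $c$ below $v_0$ by an amount independent of $T$.  For
small $T$, the resulting loops can be shrunk linearly to their means
without leaving $Z$.  The combined homotopy carries $Z$ into the
constant loops and keeps constant loops constant.  The inclusion
$\mathcal S\subset Z$ is therefore a homotopy equivalence.

\subsection{Optimality of the constant in Eq.~(\ref{eq:threshold})}
\label{app:sharp}

With $z=x+iy$, consider the steady incompressible flow
$u_x-iu_y=f(z)=z(z-2)/2$, which has $K=1$.  At the origin
$D\bu=\operatorname{diag}(-1,1)$, so $G\ge1$ and $G\to1$ as $T\to0$.
The disc $|z|<1/(KG)$ thus lies in the half-plane
$\operatorname{Re}z<1$.  Fix $v_0>1/2$, and take $T$ so small that all
burning fixed points with loops in this disc are equilibria.

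An equilibrium satisfies $|f|=v_0$ and $D\bu^T\bu=\nu\bu$, and it is
contracting when $\nu<0$.  The second condition reads
$f^2\overline{f'}=\nu|f|^2$.  Writing $z-1=Re^{i\phi}$, we find
\begin{align}
4\operatorname{Im}f^2\overline{f'}
&=R\sin\phi\,[R^4(4\cos^2\phi-1)-2R^2-1],\\
4\operatorname{Re}f^2\overline{f'}
&=R\cos\phi\,[R^4(4\cos^2\phi-3)-2R^2+1].
\end{align}
Off the real axis, the first bracket must vanish.  This forces $R>1$
and reduces the second line to $2R(1-R^4)\cos\phi$, which is positive
for $\operatorname{Re}z<1$.  Such equilibria are expanding.  On the
real axis, $|f|=v_0$ has exactly one root with $z<1$.

The disc therefore contains at most one contracting fixed point, and
so anchors at most one BIM.  Since $v_0KG^2$ can be taken arbitrarily
close to $1/2$, no larger constant guarantees two.

\end{document}
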